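# Sharp Sensitivity Analysis for Dose–Response Curves and Hazard Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract**

The bounding factor of Ding and VanderWeele limits how far an unmeasured confounder of arbitrary structure can move a relative risk. It is now known how to make that limit sharp when the exposure is binary. With more exposure levels, however, the factor can understate the bias in the whole population, and for hazard ratios it requires a rare outcome. We remove both restrictions. For ordinal and continuous exposures we derive sharp bounds on every counterfactual risk, together with a bounding factor that contains the original one as a special case. These bounds are never wider, and can be strictly narrower, than those obtained by combining the sharp binary results over pairs of levels. We also give a Cornfield condition that is necessary and sufficient for confounding to explain away an entire dose–response curve. It can demand a much stronger confounder than any comparison of two levels does. Finally, we obtain a sharp bounding factor for hazard ratios with common outcomes, and sharp bounds for general nonnegative outcomes.

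## 1. Introduction

An observational association is more persuasive when only a strong unmeasured confounder could have produced it. Cornfield et al. [1] and Schlesselman [2] made this argument quantitative for a binary confounder. Ding and VanderWeele [3] extended it to confounders of any type. If the exposure–confounder relative risk is at most $a$ and the confounder–outcome relative risk is at most $b$, they showed that
$$
\mathrm{RR}^{\rm true}_{ED}\ \ge\ \mathrm{RR}^{\rm obs}_{ED}\big/B(a,b),\qquad B(a,b)=\frac{ab}{a+b-1}.
$$
This inequality is the basis of the E-value [4].

Later work settled the case of a binary exposure and a binary outcome. Sjölander [5] gave bounds that are sharp for all observed risks. Zhang, Xu and Tan [6] gave sharp bounds when the exposure–confounder relative risk is limited in both directions. Less is known for graded exposures. Gilbert, Fong and Carone [7] apply $B(a,b)$ to two levels at a time. Rosenbaum [8] studies dose–response relationships in matched designs, and Dalal and Tchetgen Tchetgen [9] bound dose–response curves for continuous exposures, but neither uses the confounder–outcome relative risk. For hazard ratios, the bound in [3] is an approximation for rare outcomes.

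In this paper we solve the problem of [3] for any number of exposure levels, using the fact that one confounder must account for all levels at once. We first give sharp bounds and a bounding factor, and then an exact Cornfield condition. The appendices treat time-to-event and nonnegative outcomes. We place no restriction on the dimension or type of the confounder, or on its interaction with the exposure. All proofs are in the eAppendix.

Two points need clarification. First, we treat the sensitivity parameters as upper limits. We call a bound *sharp* if some confounder respects those limits, reproduces the observed distribution, and attains the bound. Second, several of our tools are borrowed. Rescaling a risk between its smallest and largest values is the key step in [3]. The one-step maps in Section 2, and their iteration along a path, appear in work on differential privacy [10, 11], as does the mixture decomposition we use for hazards [12]. Partial means of the outcome play a role in [6, 9, 13] similar to their role in Appendix 2.

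## 2. Main Result: A Sharp Bounding Factor for Any Number of Exposure Levels

Let the exposure $E$ have levels $0,\dots,K$. Let $D$ be a binary outcome with potential outcomes $D(0),\dots,D(K)$, so that $D=D(E)$. Let $U$ denote unmeasured confounders, given which $E$ is independent of the potential outcomes. The analysis is within a stratum of the measured covariates.

We observe $f_l=\mathrm P(E=l)>0$ and $p_l=\mathrm P(D=1\mid E=l)\in(0,1)$. Write $F_l$ for the distribution of $U$ given $E=l$, and put $F=\sum_l f_lF_l$ and $r_l(u)=\mathrm P\{D(l)=1\mid U=u\}$. Then $p_l=\int r_l\,dF_l$, whereas the counterfactual risk in the whole population is $\mu_l=\int r_l\,dF$.

The exposure–confounder parameters compare adjacent levels:
$$
F_l\le a_lF_{l-1},\qquad F_{l-1}\le \bar a_lF_l\qquad(l=1,\dots,K),\tag{1}
$$
where $1\le a_l<\infty$ and $1\le\bar a_l\le\infty$. Thus $a_l$ limits the parameter $\mathrm{RR}_{EU}$ of [3] for one step of exposure. Setting $\bar a_l=\infty$ removes the second restriction. When every $\bar a_l=\infty$, as in [3], we call the model *one-sided*. The confounder–outcome parameter $b<\infty$ limits $\mathrm{RR}_{UD}$:
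$$
\sup_u r_l(u)\le b\,\inf_u r_l(u)\qquad(l=0,\dots,K).\tag{2}
$$
We write $c=b-1$.

It is remarked in [3] that $B(a,b)$ applies to any two levels of an exposure. This is correct for the subpopulation observed at those two levels, but not for the whole population. For example, let $(f_0,f_1,f_2)=(\frac14,\frac12,\frac14)$, and let a binary $U$ have prevalences $0.2,0.8,0.2$ at the three levels. Let $r_0(0)=r_2(1)=0.1$ and $r_0(1)=r_2(0)=0.4$. Levels 0 and 2 have the same confounder distribution, so their bounding factor is 1. Yet $p_2/p_0=2.125$, while $\mu_2/\mu_0=1$.

To account for all levels, define on $[0,1]$
$$
\varphi_l(x)=\min\Big\{a_lx,\ 1-\frac{1-x}{\bar a_l}\Big\},\qquad 
\bar\varphi_l(x)=\min\Big\{\bar a_lx,\ 1-\frac{1-x}{a_l}\Big\}.
$$
When $\bar a_l=\infty$, these mean $\min(a_lx,1)$ and $1-(1-x)/a_l$. Starting from $T_{jj}(x)=x$, put
$$
T_{jl}=\varphi_l\circ T_{j,l-1}\ \ (l>j),\qquad T_{jl}=\bar\varphi_{l+1}\circ T_{j,l+1}\ \ (l<j),\qquad H_j=\sum_l f_lT_{jl}.
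$$
As we will show, $H_j(x)$ is the largest population prevalence of a trait that has prevalence $x$ at level $j$. Finally, let
$$
d_j(x)=\min\Big\{\frac{c\,p_j}{1+cx},\ \frac{1-p_j}{1-x}\Big\},
$$
where the second term is infinite at $x=1$. All maxima over $x$ or $y$ are over $[0,1]$.

**Result 1.** *Suppose that (1) and (2) hold.*

*(a) For every $j$, the set of possible values of $\mu_j$ is exactly the interval with endpoints*
$$
\mu_j^-=p_j-\max_x d_j(1-x)\{H_j(x)-x\},\qquad \mu_j^+=p_j+\max_x d_j(x)\{H_j(x)-x\}.
$$

*(b) One confounder can produce any prescribed values of $\mu_0$ and $\mu_K$ in their intervals. In the one-sided model, one confounder can produce any prescribed values of all of $\mu_0,\dots,\mu_K$ in their intervals.*

*(c) For any two levels $i\ne j$,*
$$
\frac{\mu_j}{\mu_i}\ \ge\ \frac{p_j}{p_i}\Big/\mathrm{BF}_{ji},\qquad 
\mathrm{BF}_{ji}=\max_x\frac{b-cx}{b-cH_j(x)}\ \times\ \max_y\frac{1+cH_i(y)}{1+cy}.\tag{3}
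$$
*This bound is sharp for the pairs covered by (b) whenever $bp_i\le1$ and $bp_j\le1$.*

The function $H_j$ is piecewise linear with at most $K$ kinks. Each maximum is therefore attained at an endpoint, at a kink, or where the two terms of $d_j$ cross. Result 1 has several implications.

First, for the pairs covered by (b), the sharp lower bounds on the relative risk and the risk difference are $\mu_j^-/\mu_i^+$ and $\mu_j^--\mu_i^+$, whatever the observed risks. For the remaining pairs these bounds are valid, and Proposition A.2 gives the sharp relative risk bound as the value of a finite program.

Second, the one-sided factor for the highest versus the lowest level has a simple form. Let $A_0=1$, $A_l=a_1\cdots a_l$ and $\Pi_l=\sum_k f_k\min(1,A_k/A_l)$. Then
$$
\mathrm{BF}_{K0}=\frac{b}{1+c\Pi_K}\ \max_{1\le l\le K}\frac{1+c\Pi_l}{1+c/A_l}.\tag{4}
$$
The term $l=K$ gives $B(A_K,b)$. Hence $K=1$ recovers the main result of [3], and parts (a) and (b) then reduce to the sharp binary bounds of [5, 6]. For $K>1$ and $b>1$, the factor $B(A_K,b)$ is valid for the whole population exactly when $l=K$ attains the maximum in (4).

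Third, Result 1 improves on what the binary theory can deliver. A valid pairwise analysis bounds the risks of $D(0)$ and $D(K)$ separately within each group $E=l$, using the products of the intervening parameters, and then averages over $l$. It uses the sharp binary factors $B(A,b)$ in the one-sided case and $(Ab+1)/(A+b)$ in the symmetric two-sided case. By part (a), such an analysis can never be narrower than Result 1. Table 1 shows that it can be strictly wider. With $K=4$, direct use of $B(16,4)=3.37$ would fall short of the attainable bias of $3.67$.

**Table 1.** Bounding factors for level $K$ versus level 0, with equally common levels, $a_l=2$ and $b=4$.

| $K$ | Result 1, $\bar a_l=\infty$ | Pairwise, $\bar a_l=\infty$ | Result 1, $\bar a_l=2$ | Pairwise, $\bar a_l=2$ |
|---|---|---|---|---|
| 1 | 1.60 | 1.60 | 1.50 | 1.50 |
| 2 | 2.29 | 2.37 | 2.00 | 2.16 |
| 4 | 3.67 | 4.13 | 3.10 | 3.78 |

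Finally, Result 1 also holds for a continuous exposure, with parameters specified per unit of exposure (Proposition A.3). An apparently preventive exposure is handled by reversing the order of the levels.

## 3. Relation with Cornfield Conditions

We say that $U$ *explains away* the dose–response curve if $r_l(u)$ does not depend on $l$. In this section the exposure may take values in any set. For any chosen collection of ordered pairs $(k,l)$, suppose that $F_l\le a_{kl}F_k$ with $1<a_{kl}<\infty$. Define
$$
\rho_{kl}=\frac{a_{kl}\,p_k-p_l}{a_{kl}-1}.
$$
Let $m_*$ and $M_*$ be the infimum and supremum of all the $p_k$ and $\rho_{kl}$ taken together.

**Result 2.** *A confounder satisfying these restrictions and (2) can explain away the curve if and only if*
$$
M_*\le\min(1,\ b\,m_*).
$$
*When this condition holds, a binary confounder suffices.*

Consider an increasing curve $p_0<\dots<p_K$ in the one-sided model, with all $a_l>1$. The condition becomes
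$$
a_l>\frac{p_l}{p_{l-1}}\quad\text{and}\quad b\ \ge\ \frac{(a_l-1)\,p_K}{a_lp_{l-1}-p_l}\qquad\text{for every }l.\tag{5}
$$
The condition of [3] for step $l$ has $p_l$ in the numerator where (5) has $p_K$. At each step, (5) therefore raises the required confounder–outcome relative risk by the factor $p_K/p_l$. Since (5) is also sufficient, it cannot be strengthened.

Solving (5) with $a_1=\dots=a_K=b$ gives a high threshold, or E-value, for the whole curve:
$$
\max(a_1,\dots,a_K,b)\ \ge\ \max_l\frac{p_l+p_K+\sqrt{(p_l+p_K)^2-4p_{l-1}p_K}}{2p_{l-1}}.\tag{6}
$$
For $K=1$ this is the familiar $\mathrm{RR}+\sqrt{\mathrm{RR}(\mathrm{RR}-1)}$, with $\mathrm{RR}=p_1/p_0$.

For a continuous exposure on $[0,K]$, take $a_{kl}=e^{\gamma(l-k)}$ for $k<l$. A log-linear curve $p_l=p_0e^{\beta l}$ with $\beta>0$ can then be explained away if and only if
$$
\gamma>\beta\quad\text{and}\quad b\ge e^{\beta K}\gamma/(\gamma-\beta).\tag{7}
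$$
For example, suppose the risk rises fourfold over the range and $e^{\gamma K}=8$. Comparing the two ends by $B(a,b)$ requires $b\ge7$, whereas (7) requires $b\ge12$.

## 4. Illustration

Doll and Hill [14] reported annual lung cancer death rates per 1000 of 0.07, 0.47, 0.86 and 1.66 among nonsmokers and light, moderate and heavy smokers. We treat these as risks and ignore sampling error, so the calculation is only illustrative. Let $a_l=a$ at each step. Table 2 compares (5) with the strongest requirement that [3] yields over all six pairs of levels, using $a^{l-k}$ for the pair $(k,l)$.

**Table 2.** Lower limits on the confounder–outcome relative risk needed to explain away the gradient.

| $a$ | Best pair of levels | Whole curve, by (5) |
|---|---|---|
| 8 | 36.6 | 129.1 |
| 10 | 24.3 | 65.0 |
| 20 | 23.8 | 33.9 |

A confounder with $a=10$ and $b=30$ passes every pairwise condition, but it cannot produce the four rates together. The high threshold rises from 23.8 for the best pair to 29.6 by (6).

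## 5. Discussion

A single confounder must be compatible with every exposure level, and the bounds above use this requirement in full. The pairwise approach in effect chooses a different worst-case confounder for each comparison.

The results have limits. They add nothing to [5, 6] when both the exposure and the outcome are binary. The gains in Tables 1 and 2 rely on specifying the exposure–confounder association per step of exposure. With two-sided parameters, we do not claim that (3) is sharp for pairs other than $\{0,K\}$; for those pairs we have an exact program but no closed form. We also treat the observed distribution as known and do not study sampling variability.

Time-to-event outcomes raise a related issue, because the confounder distribution among survivors changes during follow-up. Appendix 1 shows that this makes the rare-outcome factor too small. Nevertheless, under proportional hazards the usual E-value formula is exact, however common the outcome is.

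## Appendix 1: The Hazard Ratio for Common Outcomes

Let $E$ be binary, with $F_1\le aF_0$ and $a,b>1$. Let $\lambda_e(t\mid u)$ be the hazard of the potential event time under exposure $e$, given $U=u$. In place of (2), suppose that
$$
\sup_u\lambda_e(t\mid u)\le b\inf_u\lambda_e(t\mid u)\qquad\text{for each $e$ and $t$.}
$$
Let $S_e(t)>0$ and $\lambda_e(t)$ be the observed survival and hazard functions on $[0,\tau]$. Put $\mathrm{HR}^{\rm obs}(t)=\lambda_1(t)/\lambda_0(t)$, and let $\mathrm{HR}^{\rm true}(t)$ be the ratio of the hazards of the two potential event times in the whole population. Define
$$
\pi=f_1+\frac{f_0}{a},\qquad \kappa(q,R)=\frac{bqR+1-q}{qR+1-q}.
$$
Let $\xi,\eta\in(0,1]$ solve
$$
\xi^b+(a-1)\xi=aS_0(t),\qquad \eta+(a-1)\eta^b=aS_0(t).
$$
Let $R_0$ be the point of $[\xi^{b-1},\eta^{1-b}]$ nearest to $\sqrt{(a-1)(1-\pi)/(b\pi)}$, and let $R_1=S_1(t)^{1-1/b}$.

**Result 3.** *(a) At any $t$ with $\lambda_0(t),\lambda_1(t)>0$,*
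$$
\mathrm{HR}^{\rm true}(t)\ \ge\ \mathrm{HR}^{\rm obs}(t)/\mathrm{BF}(t),\qquad 
\mathrm{BF}(t)=\frac{b}{\kappa(\pi,R_1)}\times\frac{\kappa(\pi,R_0)}{\kappa(1/a,R_0)}.
$$
*For each such $t$, equality holds for a binary confounder that reproduces both observed survival curves.*

*(b) Suppose that $\lambda_1=\theta\lambda_0$ on $[0,\tau]$, with $\theta>1$ and $S_0(\tau)<1$. A confounder with $\lambda_1(t\mid u)\equiv\lambda_0(t\mid u)$ can produce the observed curves if and only if $B(a,b)\ge\theta$.*

The factor $\mathrm{BF}(t)$ equals $B(a,b)$ when $S_0(t)=S_1(t)=1$, and it is strictly larger whenever $S_1(t)<1$. For example, let $f_1=\frac12$, $a=2$, $b=5$, $S_0(t)=0.5$ and $S_1(t)=0.25$. Then $\mathrm{BF}(t)=2.51$, while $B(2,5)=1.67$. An observed hazard ratio of 2 at that time is compatible with a true one of 0.80, although the rare-outcome formula gives a lower limit of 1.20.

Part (b) shows that such a confounder still cannot explain away a hazard ratio of 2 throughout follow-up. The exact high threshold for doing so is $\theta+\sqrt{\theta(\theta-1)}$.

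## Appendix 2: General Nonnegative Outcomes

Let $D\ge0$, and let $p_j\in(0,\infty)$, $r_j$ and $\mu_j$ denote means rather than risks. Let $Q_j$ be the quantile function of $D$ given $E=j$, and put $\Lambda_j(x)=\int_{1-x}^1Q_j$. For $m\in[p_j/b,\,p_j]$, define
$$
\Lambda_{j,m}(x)=\min\{\Lambda_j(x),\ bmx,\ p_j-m(1-x)\}.
$$
Let $s_m$ be its right derivative on $(0,1)$, with $s_m(0)=bm$ and $s_m(1)=m$. Regard $H_j$ as a distribution function on $[0,1]$, with mass $H_j(0)$ at zero.

**Result 4.** *Under (1) and (2),*
$$
\min_m\int s_m(1-x)\,dH_j(x)\ \le\ \mu_j\ \le\ \max_m\int s_m(x)\,dH_j(x).
$$
*Both bounds are sharp given the entire observed distribution of $(E,D)$. Any choice of endpoints can be attained simultaneously for the levels covered by Result 1(b).*

---

# Supplementary Materials

The eAppendix gives three lemmas and then proves Results 1–4 in order.

## eAppendix 1. Useful Lemmas

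**Lemma A.1.** *Under (1), if $0\le z(u)\le1$ and $x=\int z\,dF_j$, then*
$$
1-H_j(1-x)\le\int z\,dF\le H_j(x).
$$

*Proof.* Put $x_l=\int z\,dF_l$. Applying (1) to $z$ and to $1-z$ gives $x_l\le\varphi_l(x_{l-1})$ and $x_{l-1}\le\bar\varphi_l(x_l)$. These maps are nondecreasing, so $x_l\le T_{jl}(x)$ by induction. Averaging over $l$ gives the upper bound. Replacing $z$ by $1-z$ gives the lower bound. ∎

Call $(F_0,\dots,F_K)$ *extremal for $j$* if it satisfies (1) and there is a function $W_j(u)\in[0,1]$ such that
$$
F_l(W_j\le x)=T_{jl}(x)\qquad\text{for all $l$ and $x$.}
$$

**Lemma A.2.** *(i) Every $j$ has an extremal family. (ii) One family is extremal for both $0$ and $K$. (iii) In the one-sided model, one family is extremal for all $j$.*

*Proof.* (i) Let $U\in[0,1]$, let $F_l$ have distribution function $T_{jl}$, and put $W_j=U$. The slopes of $\varphi_l$ lie in $[1/\bar a_l,a_l]$, and those of $\bar\varphi_l$ lie in $[1/a_l,\bar a_l]$. Hence (1) holds on every interval $(s,t]$. It holds on $\{0\}$ because $\varphi_l(0)=0$, $\bar\varphi_l(x)\ge x$, and $\bar\varphi_l(x)\le\bar a_lx$ when $\bar a_l$ is finite. It therefore holds on all Borel sets.

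(ii) Take the family in (i) for $j=0$, which has no atoms. Put $\psi_l(t)=1-\bar\varphi_l(1-t)$. This equals $\max\{t/a_l,\,1-\bar a_l(1-t)\}$, or $t/a_l$ if $\bar a_l=\infty$. Thus $\varphi_l(s)\ge t$ if and only if $s\ge\psi_l(t)$, and $\varphi_l\{\psi_l(t)\}=t$.

Define $W_K=1-T_{0K}(U)$. Then $\{W_K\le x\}=[y,1]$, where $y=\psi_1\circ\dots\circ\psi_K(1-x)$. Consequently
$$
F_l(W_K\le x)=1-T_{0l}(y)=1-\psi_{l+1}\circ\dots\circ\psi_K(1-x)=T_{Kl}(x).
$$

(iii) In the one-sided model,
$$
T_{jl}(x)=\min(1,\,xA_l/A_j)\ \ (l\ge j),\qquad T_{jl}(x)=1-(1-x)A_l/A_j\ \ (l<j).\tag{A.1}
$$
Let $F_l$ be uniform on $(0,1/A_l]$, so that (1) holds. Put $W_j=A_jU$ if $U\le1/A_j$, and $W_j=0$ otherwise. Then $F_l(W_j\le x)$ is given by (A.1). ∎

**Lemma A.3.** *The functions $r_j$ with values in $[0,1]$ that satisfy (2) and $\int r_j\,dF_j=p_j$ are exactly those of the form*
$$
r_j=p_j+d\,(z-x),\qquad 0\le z\le1,\quad x=\int z\,dF_j,\quad 0\le d\le d_j(x).
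$$

*Proof.* Given $r_j$, let $m=\inf r_j$ and $d=\sup r_j-m$, and write $r_j=m+dz$ with $0\le z\le 1$. Integrating gives $m=p_j-dx$. The inequalities $m+d\le bm$ and $m+d\le1$ are together equivalent to $d\le d_j(x)$.

Conversely, a function of the stated form has mean $p_j$ under $F_j$. It takes values in $[m,m+d]$, where $m=p_j-dx\ge p_j/(1+cx)>0$, and the same two inequalities hold. ∎

## eAppendix 2. The Bounding Factor

Any choice of the $F_l$ and $r_l$ defines a full distribution. Draw $E$, draw $U$ from $F_E$, and set $D(l)=1\{V\le r_l(U)\}$ for an independent uniform variable $V$. Then $E$ is independent of the potential outcomes given $U$.

**Proposition A.1.** *Result 1 and formula (4) hold.*

*Proof.* By Lemma A.3,
$$
\mu_j-p_j=d\Big(\int z\,dF-x\Big),\qquad 0\le d\le d_j(x).
$$
By Lemma A.1, the bracket lies between $-\{H_j(1-x)-(1-x)\}$ and $H_j(x)-x$. Since $H_j(t)\ge t$ for all $t$, we obtain $\mu_j^-\le\mu_j\le\mu_j^+$.

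Now take a family that is extremal for $j$. The choice $z=1\{W_j\le x\}$ gives $\mu_j=p_j+d\{H_j(x)-x\}$ for any $d\in[0,d_j(x)]$. The choice $z=1\{W_j>x\}$ gives $\mu_j=p_j-d\{H_j(x)-x\}$ for any $d\in[0,d_j(1-x)]$. These choices cover $[\mu_j^-,\mu_j^+]$. Taking $r_l\equiv p_l$ at the other levels proves (a).

Once the $F_l$ are fixed, the risk functions at different levels can be chosen separately. Hence Lemma A.2(ii) and (iii) prove (b).

For (c), replace $d_j(x)$ by its upper bound $cp_j/(1+cx)$ in (a). This gives
$$
\mu_j^-\ge p_j\min_x\frac{b-cH_j(x)}{b-cx},\qquad \mu_i^+\le p_i\max_y\frac{1+cH_i(y)}{1+cy},
$$
and (3) follows. The replacement changes nothing when $bp_j\le1+cx$, and hence for all $x$ when $bp_j\le1$. The same is true at level $i$, so sharpness follows from (b).

Finally, (A.1) gives $H_K(x)=1-(1-x)\Pi_K$, so the first maximum in (3) is attained at $x=0$. The function $H_0$ is linear between consecutive points among $0,1/A_K,\dots,1/A_0$, and $H_0(1/A_l)=\Pi_l$. The second ratio in (3) is monotone on each piece and equals 1 at $y=0$ and $y=1$. This proves (4). ∎

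The next proposition covers every pair of levels. It remains true if (1) is replaced by any system of restrictions $F_l\le a_{kl}F_k$, so it also covers unordered exposures.

**Proposition A.2.** *Let $n_0,\dots,n_K$ range over probability vectors on $\{0,1\}^2$ that satisfy (1) in each cell, and put $n=\sum_lf_ln_l$. Let $x$ and $\bar x$ be the probabilities that the first coordinate is 1 under $n_j$ and $n$. Let $y$ and $\bar y$ be the probabilities that the second coordinate is 1 under $n_i$ and $n$. The sharp lower bound on $\mu_j/\mu_i$ is*
$$
\min\ \frac{p_j-d_j(x)(x-\bar x)}{p_i+d_i(y)(\bar y-y)}\qquad\text{subject to }\bar x\le x,\ \ \bar y\ge y.
$$
*For fixed $(x,y)$, this is a linear-fractional program in $4(K+1)$ variables.*

*Proof.* Given a confounder, obtain $z_j$ and $z_i$ from Lemma A.3. If $\int z_j\,dF>\int z_j\,dF_j$, then $\mu_j\ge p_j$, and we replace $z_j$ by 0. If $\int z_i\,dF<\int z_i\,dF_i$, then $\mu_i\le p_i$, and we replace $z_i$ by 0.

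Given $U$, draw two independent Bernoulli variables with probabilities $z_j(U)$ and $z_i(U)$. Let $n_l$ be their joint distribution when $U\sim F_l$. Each cell probability is the $F_l$-integral of a fixed nonnegative function, so the $n_l$ inherit (1) and are feasible. By Lemma A.3, $\mu_j$ is at least the displayed numerator and $\mu_i$ is at most the denominator.

Conversely, any feasible $(n_l)$ defines a confounder with four categories. Use its two coordinates as $z_j$ and $z_i$, with the largest permitted values of $d$. This attains the displayed ratio. The minimum exists by compactness. ∎

For a continuous exposure in $[0,K]$, replace (1) by
$$
F_l\le e^{\gamma(l-k)}F_k,\qquad F_k\le e^{\bar\gamma(l-k)}F_l\qquad(k<l),
$$
where $\gamma<\infty$ and $\bar\gamma\le\infty$. If $\bar\gamma=\infty$, define $T_{jl}$ by (A.1) with $A_l=e^{\gamma l}$. Otherwise put $g(w)=\min\{\gamma w,\bar\gamma(1-w)\}$, and let $w(l)=T_{jl}(x)$ solve
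$$
w(j)=x,\qquad w'=g(w)\ \ (l>j),\qquad w'=-g(1-w)\ \ (l<j).
$$
In both cases put $H_j(x)=\int T_{jl}(x)\,\mathrm P(E\in dl)$.

**Proposition A.3.** *With these definitions, Result 1 holds for a continuous exposure, with the one-sided part of (b) applying to any finite set of levels.*

*Proof.* It suffices to verify Lemmas A.1 and A.2. If $\bar\gamma=\infty$, Lemma A.1 follows by applying the restriction directly to levels $j$ and $l$, and the construction in Lemma A.2(iii) is unchanged.

Let $\bar\gamma<\infty$. The function $v(l)=\int z\,dF_l$ is Lipschitz. The restrictions applied to $z$ and $1-z$ give $-g(1-v)\le v'\le g(v)$ almost everywhere. Since $g$ is Lipschitz, the comparison theorem for differential equations gives $v(l)\le T_{jl}\{v(j)\}$. This proves Lemma A.1.

Both $g(w)$ and $-g(1-w)$ have slopes in $[-\bar\gamma,\gamma]$ and vanish at 0 and 1. Thus each $T_{jl}$ is a continuous distribution function with $T_{jl}(0)=0$. For $s<t$, the increment $\delta(l)=T_{jl}(t)-T_{jl}(s)$ satisfies $-\bar\gamma\delta\le\delta'\le\gamma\delta$. Integrating in $l$ gives the required restrictions, which proves Lemma A.2(i).

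Finally, $1-T_{Kl}(x)$ solves $w'=g(w)$ in $l$ and equals $1-x$ at $l=K$. It therefore equals $T_{0l}(y)$, where $T_{0K}(y)=1-x$. Hence $W_K=1-T_{0K}(U)$ proves Lemma A.2(ii). ∎

## eAppendix 3. The Cornfield Conditions

**Proposition A.4.** *Result 2 and conditions (5)–(7) hold.*

*Proof.* Suppose that $r_l=r$ for every $l$. The measure $(a_{kl}F_k-F_l)/(a_{kl}-1)$ is a probability measure, and $r$ has mean $\rho_{kl}$ under it. Thus every $\rho_{kl}$ and every $p_k$ lies between $\inf r$ and $\sup r$. It follows that $M_*\le\sup r\le\min(1,b\inf r)\le\min(1,bm_*)$.

Conversely, suppose that $M_*\le\min(1,bm_*)$, which forces $m_*>0$. If $M_*=m_*$, the curve is constant and a constant $U$ suffices. Otherwise let $U$ be binary, with
$$
r(1)=M_*,\qquad r(0)=m_*,\qquad F_l(\{1\})=\frac{p_l-m_*}{M_*-m_*}.
$$
This reproduces every $p_l$ and satisfies (2). The restriction $F_l\le a_{kl}F_k$ is equivalent to $m_*\le\rho_{kl}$ on $\{1\}$ and to $\rho_{kl}\le M_*$ on $\{0\}$. Both inequalities hold by definition, which proves Result 2.

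For an increasing curve, $\rho_{l-1,l}<p_{l-1}$. Hence $M_*=p_K$ and $m_*=\min_l\rho_{l-1,l}$, which gives (5).

Raising every parameter to their common maximum $x$ preserves feasibility. Condition (5) then reads
$$
p_{l-1}x^2-(p_l+p_K)x+p_K\ge0\qquad\text{for every }l.
$$
This quadratic is negative at $x=1$, so $x$ must be at least its larger root. This is (6).

For a continuously differentiable curve $p$ and $a_{kl}=e^{\gamma(l-k)}$,
$$
\rho_{kl}=\int_k^l\{p(s)-p'(s)/\gamma\}\,e^{-\gamma s}\,ds\Big/\int_k^le^{-\gamma s}\,ds.
$$
The $\rho_{kl}$ therefore have the same infimum and supremum as $p-p'/\gamma$. For the log-linear curve with $\gamma>\beta$, we get $m_*=p_0(1-\beta/\gamma)$ and $M_*=p_K$. If $\gamma\le\beta$, then $m_*\le0$. This proves (7). ∎

## eAppendix 4. The Hazard Ratio

The hazard of a mixture is understood as the average of the component hazards among survivors.

**Proposition A.5.** *Result 3 holds.*

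*Proof.* Let $G=(aF_0-F_1)/(a-1)$. This is a probability measure, and $F=\pi F_1+(1-\pi)G$. Let $X_e(t)$ and $Z_e(t)$ be the survival functions under exposure $e$, averaged over $F_1$ and $G$ respectively. Denote their hazards by $h_e^X$ and $h_e^Z$. Both are averages of $\lambda_e(t\mid u)$, so
$$
h_e^X\le b\,h_e^Z,\qquad h_e^Z\le b\,h_e^X,\qquad\text{and hence}\qquad Z_e^b\le X_e\le Z_e^{1/b}.\tag{A.2}
$$
The observed curves satisfy
$$
S_1=X_1,\qquad aS_0=X_0+(a-1)Z_0,\tag{A.3}
$$
and the counterfactual curves are $\pi X_e+(1-\pi)Z_e$.

Conversely, any curves satisfying (A.2) and (A.3) arise from an admissible binary $U$. Take $F_1(\{1\})=1$ and $F_0(\{1\})=1/a$, with survival $X_e$ when $U=1$ and $Z_e$ when $U=0$.

*Exposure 1.* Put $R=X_1(t)/Z_1(t)$. By (A.2), $R\ge R_1$ and $h_1^Z\ge\lambda_1/b$. The counterfactual hazard is therefore at least $\lambda_1\kappa(\pi,R)/b$. Since $\kappa$ increases in $R$, it is at least $\lambda_1\kappa(\pi,R_1)/b$. The choice $Z_1=S_1^{1/b}$ gives equality.

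*Exposure 0.* Put $R=X_0(t)/Z_0(t)$. By (A.2) and (A.3), $Z_0\le\xi$ and $X_0\le\eta$. Equivalently, $X_0\ge\xi^b$ and $Z_0\ge\eta^b$. Thus $R\in[\xi^{b-1},\eta^{1-b}]$.

The counterfactual hazard divided by $\lambda_0$ is
$$
\frac{w\nu+1-w}{v\nu+1-v},\qquad \nu=\frac{h_0^X}{h_0^Z},\quad w=\frac{\pi R}{\pi R+1-\pi},\quad v=\frac{R}{R+a-1}.
$$
Since $\pi>1/a$, we have $w>v$, so this ratio increases in $\nu$. It is therefore at most $\kappa(\pi,R)/\kappa(1/a,R)$, with equality at $\nu=b$.

Write $o=R/(a-1)$ and $k=\pi(a-1)/(1-\pi)>1$. Then
$$
\frac{\kappa(\pi,R)}{\kappa(1/a,R)}=\frac{\omega+bk+1}{\omega+b+k},\qquad \omega=bko+\frac1o.
$$
This expression has the same form as Lee's bias factor [15]. It decreases in $\omega$, because $bk+1>b+k$. Moreover, $\omega$ is convex in $R$ and is smallest at $R=\sqrt{(a-1)(1-\pi)/(b\pi)}$. The maximum over the permitted interval is thus at $R_0$. Combining the two exposures proves the inequality in (a).

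*Attainment.* Let $(X,Z)$ solve $X/Z=R_0$ and $X+(a-1)Z=aS_0(t)$. Because $R_0$ lies in the permitted interval, $Z^b\le X\le Z^{1/b}$. Hence
$$
(-\log X,-\log Z)=\sigma_1(1,b)+\sigma_2(b,1)\qquad\text{for some }\sigma_1,\sigma_2\ge0.
$$
Consider the path $(\alpha(\sigma),\beta(\sigma))$ that starts at the origin and has velocity $(1,b)$ for $\sigma<\sigma_1$ and velocity $(b,1)$ for $\sigma\ge\sigma_1$. Along it, $\{e^{-\alpha}+(a-1)e^{-\beta}\}/a$ decreases from 1 to 0, with derivative bounded away from zero on compact sets.

There is therefore an absolutely continuous, nondecreasing $\sigma(s)$ at which this quantity equals $S_0(s)$ for every $s\le\tau$. Put $X_0(s)=e^{-\alpha(\sigma(s))}$ and $Z_0(s)=e^{-\beta(\sigma(s))}$, and compute their hazards from the stated velocities. These curves satisfy (A.2) and (A.3). At time $t$ we have $\sigma(t)=\sigma_1+\sigma_2$, so $R=R_0$ and $\nu=b$. Together with $Z_1=S_1^{1/b}$, this gives equality in (a).

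*Part (b).* With no exposure effect, (A.3) forces $X_0=X_1=S_0^\theta$ and $Z_0=Z_1=(aS_0-S_0^\theta)/(a-1)$. With $q=S_0^{\theta-1}$, their hazards are
$$
h^X=\theta\lambda_0,\qquad h^Z=\lambda_0\,\frac{a-\theta q}{a-q}\le h^X.
$$
So the curves are admissible exactly when $b(a-\theta q)\ge\theta(a-q)$ almost everywhere on $\{\lambda_0>0\}$. This inequality also ensures that $h^Z\ge0$. It is equivalent to
$$
a(b-\theta)\ge\theta q(b-1).
$$
We always have $q\le1$. Since $S_0$ is absolutely continuous and falls below 1, $q$ is arbitrarily close to 1 on subsets of $\{\lambda_0>0\}$ of positive measure. The condition is therefore $a(b-\theta)\ge\theta(b-1)$, which is $B(a,b)\ge\theta$. ∎

The comparison $\mathrm{BF}(t)\ge B(a,b)$ follows because $R_1\le1$, the permitted interval contains 1, and $b/\kappa(1/a,1)=B(a,b)$. It is strict when $R_1<1$.

## eAppendix 5. General Nonnegative Outcomes

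We use the following theorem of Strassen [16]. If an integrable random variable $Y$ is smaller than $D$ in convex order, then they can be coupled so that $\mathbb E(D\mid Y)=Y$. Convex order is equivalent to equality of the means together with ordering of the upper partial integrals of the quantile functions.

**Proposition A.6.** *Result 4 holds.*

*Proof.* Put $m=\inf r_j$. Since $m\le p_j\le bm$, we have $m\in[p_j/b,p_j]$. Let $q$ be the nonincreasing quantile function of $r_j$ under $F_j$, with $q(0)=bm$ and $q(1)=m$. Lemma A.1 gives
$$
\mu_j=\int_0^{bm}F(r_j>t)\,dt\le\int_0^{bm}H_j\{F_j(r_j>t)\}\,dt=\int q\,dH_j.
$$
Applying the same argument to $m+bm-r_j$ gives $\mu_j\ge\int q(1-x)\,dH_j(x)$.

Let $I(x)=\int_0^xq$. Then $I(x)=\mathbb E\{z(U)D\mid E=j\}$ for some $z\in[0,1]$ with $\int z\,dF_j=x$. Hence $I(x)\le\Lambda_j(x)$. Since $m\le q\le bm$, we also have $I(x)\le bmx$ and $I(x)\le p_j-m(1-x)$. Thus $I\le\Lambda_{j,m}$, with equality at 0 and 1.

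The maps $\varphi_l$ and $\bar\varphi_l$ are concave, nondecreasing and Lipschitz, and so is $H_j$. On $(0,1)$, therefore, $H_j$ has a bounded nonincreasing density $h$. Integration by parts gives
$$
\int_0^1(s_m-q)(x)\,h(x)\,dx=\int(\Lambda_{j,m}-I)\,d(-h)\ge0,
$$
and likewise $\int_0^1(s_m-q)(x)\,h(1-x)\,dx\le0$. The atom of $H_j$ at zero contributes equally for $q$ and $s_m$. This proves both bounds. Integration by parts also shows that the integrals in Result 4 are continuous in $m$, so their extremes are attained.

For sharpness, fix $m$ and take a family that is extremal for $j$. Set $r_j=s_m(W_j)$ for the upper bound and $r_j=s_m(1-W_j)$ for the lower bound. The function $\Lambda_{j,m}$ is concave. It lies below $bmx$ with equality at 0, and below $p_j-m(1-x)$ with equality at 1. Its slopes therefore lie in $[m,bm]$, and (2) holds.

Under $F_j$ the variable $W_j$ is uniform, so $r_j$ has mean $p_j$ and upper partial integrals $\Lambda_{j,m}\le\Lambda_j$. By Strassen's theorem, we can draw $D(j)$ given $U$ with mean $r_j(U)$ so that it has the observed distribution given $E=j$. On the exceptional $F_j$-null set, put $D(j)=r_j(U)$.

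Under $F$ the variable $W_j$ has distribution function $H_j$, so $\mu_j$ equals the corresponding integral in Result 4. At any level not under consideration, draw $D(l)$ from its observed distribution, independently of $(E,U)$. Simultaneous attainment follows from Lemma A.2(ii) and (iii). ∎
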